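\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cleveref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\newtheorem{step}{Step}

\newcommand{\E}{\mathbb{E}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dv}{\operatorname{div}}

\title{The exact onset of concavity for the parallel volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}\maketitle
\begin{abstract}
The Costa-Cover conjecture states that $t\mapsto|A+tB|^{1/n}$ is concave for every compact $A\subset\mathbb{R}^n$, where $B$ is the Euclidean unit ball \cite{CC}. Fradelizi and Marsiglietti \cite{FM} found counterexamples for $n\geq2$ and conjectured that concavity sets in once $t$ is large. They gave an explicit starting point in the plane and for certain finite sets in $\mathbb{R}^3$. We determine the optimal starting point in all sufficiently large dimensions. There is an absolute constant $t_*$ such that, for every $n$ and every nonempty compact $A\subset B$, the function $|A+tB|^{1/n}$ is concave for
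$$t\geq\max\left\{t_*,\frac{n-2}{3}\right\}.$$
Conversely, for every $n\geq3$ and every $0<t_0<\frac{n-2}{3}$, we construct a compact $A\subset B$ for which concavity fails on $[t_0,\infty)$.
\end{abstract}

\section{Introduction}
Let $B\subset\mathbb{R}^n$ be the closed Euclidean unit ball, and let $|\cdot|$ denote both volume and the Euclidean norm. The \emph{parallel volume} of a nonempty compact set $A\subset\mathbb{R}^n$ is
$$V_A(t):=|A+tB|.$$
If $A$ is convex, then $V_A^{1/n}$ is concave by the Brunn-Minkowski inequality. By analogy with the concavity of entropy power along the heat flow \cite{Costa}, Costa and Cover \cite{CC} proposed that convexity is not needed.

\begin{conj}[Costa-Cover Conjecture]
For every nonempty compact $A\subset\mathbb{R}^n$, the function $V_A^{1/n}$ is concave on $[0,\infty)$.
\end{conj}

In other words, the isoperimetric ratio $V_A'/V_A^{1-1/n}$ of the parallel sets should never increase. Fradelizi and Marsiglietti \cite{FM} proved this for $n=1$ and for connected planar sets. They disproved it for $n\geq2$, and for $n\geq3$ even among star-shaped sets.

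Their counterexamples concern small $t$, whereas for large $t$ the set $A+tB$ is close to its convex hull, see e.g. \cite{KK}. They therefore conjectured that concavity holds on some half-line $[t_0,\infty)$, also with other convex bodies in place of $B$. For $n=2$ they showed that $t_0=\frac12\operatorname{diam}A$ works. For $n\geq3$ they obtained some $t_0$ under a differentiability assumption on $s\mapsto|sA+B|$ near $0$, which holds for finite sets by \cite{Gorb}. Using \cite{KK}, they also gave an explicit $t_0$, in terms of the Voronoi diagram, for finite sets in $\mathbb{R}^3$ satisfying an acuteness condition.

This leaves open the range in which the Costa-Cover conjecture is actually true. Since $t_0$ scales with $A$, we normalize $A$ to lie in $B$.

\begin{prob}
Determine the smallest $t_n\in[0,\infty]$ such that $V_A^{1/n}$ is concave on $(t_n,\infty)$ for every nonempty compact $A\subset B$.
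\end{prob}

The results of \cite{FM} do not show that $t_n$ is finite for any $n\geq3$. In this note we solve the problem for all large $n$. Our first result is that concavity can be delayed for a time linear in the dimension.

\begin{thm}\label{example}
Let $n\geq3$ and $0<t_0<\frac{n-2}{3}$. There is a compact set $A\subset B$ for which $V_A^{1/n}$ is not concave on $[t_0,\infty)$.
\end{thm}

Our second and main result is a matching bound for arbitrary compact sets.

\begin{thm}\label{main}
There is an absolute constant $t_*$ such that, for every $n\geq1$ and every nonempty compact $A\subset B$, the function $V_A^{1/n}$ is concave on $\left[\max\{t_*,\frac{n-2}{3}\},\infty\right)$.
\end{thm}

Thus $t_n$ is finite in every dimension, and
$$t_n=\frac{n-2}{3}\qquad\text{for all }n\geq3t_*+2.$$
For a set contained in a ball of radius $R$, all thresholds are multiplied by $R$. The constant $t_*$ is effective but large, and we have not computed it. The exact value of $t_n$ in the finitely many dimensions $3\leq n<3t_*+2$ therefore remains open. We also do not know whether a threshold linear in $n$ holds with an arbitrary convex body in place of $B$.

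The starting point is an idea of van Hintum \cite{vH}. He showed that a convex set together with a few points at height $\epsilon$ above it resists convexification by Minkowski averaging for $n-1$ steps, and that no set resists longer. Our example is a curved version of his: we place one point at height $\epsilon$ above a ball, and then add every point that leaves one chosen parallel set unchanged. A ball together with a distant point was already used in \cite{FM} for small $t$.

The proof of \Cref{main} is built around an integral identity which loses nothing, to leading order, on this example. The remaining terms are handled by expanding around a sphere, as in Fuglede \cite{Fuglede}. The idea of controlling the cubic term in such an expansion by a one-sided curvature bound, with low frequencies treated separately, appears in Glaudo's work on the Minkowski inequality \cite{Glaudo}.

\section{Proofs}
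Throughout, the mean curvature $H$ is the sum of the principal curvatures, taken to be positive on spheres.

\begin{proof}[Proof of \Cref{example}]
Fix $\tau$ with $t_0<\tau<\frac{n-2}{3}$. Let $\epsilon>0$ be small, put $r:=\tau+1-\epsilon$, and define
$$Y:=rB\cup(e_n+\tau B),\qquad A:=\{a:a+\tau B\subset Y\}.$$
The compact set $A$ contains $(1-\epsilon)B$ and $e_n$, so $A+\tau B=Y$. Moreover $A\subset B$, because $Y\subset(1+\tau)B$. The boundaries of the two balls forming $Y$ meet in an $(n-2)$-sphere $\Gamma$, of radius $y$ say. As $\epsilon\to0$, we have $y\to0$ and the last coordinate on $\Gamma$ tends to $1+\tau$.

Call a unit vector $\nu$ a normal at $x\in\partial Y$ if it is the outer normal there or, when $x\in\Gamma$, a nonnegative combination of the two outer normals. We claim that $x-\tau\nu\in A$ for every such pair. This is clear for $x\notin\Gamma$. For $x\in\Gamma$, the vector $\nu$ is a positive multiple of $x-\mu e_n$ for some $\mu\in[0,1]$. For all $x'\in\mathbb{R}^n$,
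$$|x'-\mu e_n|^2-|x-\mu e_n|^2=(1-\mu)(|x'|^2-r^2)+\mu(|x'-e_n|^2-\tau^2),$$
so the ball centered at $\mu e_n$ passing through $x$ lies in $Y$. Its radius is at least $|x-e_n|=\tau$, since $\langle x,e_n\rangle\geq1$. This proves the claim.

A point of $Y$ at distance $d<\tau$ from $\partial Y$ has the form $x-d\nu$, where $x$ is a nearest boundary point and $\nu$ is a normal at $x$. By the claim, for $0<h<\tau$ we have
$$A+(\tau-h)B=\{x:x+hB\subset Y\},$$
and the complement of this set in $Y$ is the disjoint union of the inward normal segments of length $h$. These segments form shells over the two spherical pieces and circular sectors along $\Gamma$. Hence $V_A(\tau-h)$ is a polynomial in $h$, with
$$V_A(\tau-h)=|Y|-Ph+\tfrac12Mh^2+O(h^3),\qquad M:=\int_{\partial Y\setminus\Gamma}H-\left(\arcsin\frac y\tau-\arcsin\frac yr\right)\mathcal{H}^{n-2}(\Gamma),$$
where $P$ is the surface area of $Y$. It suffices to show that $M>\frac{n-1}{n}\frac{P^2}{|Y|}$, since then $V_A^{1/n}$ is strictly convex just to the left of $\tau$.

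The set $Y$ arises from $rB$ by replacing the small cap bounded by $\Gamma$ with a cap of a ball of radius $\tau$. Let $\alpha$ be the $(n-1)$-volume of the disc spanned by $\Gamma$, and let $\gamma:=y^3\mathcal{H}^{n-2}(\Gamma)/(n+1)$, a constant multiple of $y^{n+1}$. For the cap of radius $s\in\{\tau,r\}$ over this disc, Taylor expansion gives, up to errors $O(y^{n+3})$,
$$\text{volume}=\frac{\gamma}{(n-1)s},\qquad\text{area}=\alpha+\frac{\gamma}{2s^2},\qquad\frac{n-1}{s}\cdot\text{area}-\arcsin\frac ys\cdot\mathcal{H}^{n-2}(\Gamma)=\frac{(n-2)\gamma}{3s^3}.$$
For the ball $rB$ the quantity $M-\frac{n-1}{n}P^2/|Y|$ vanishes, and the ratio of area to volume is $n/r$. Therefore, for $Y$,
\begin{align*}
M-\frac{n-1}{n}\frac{P^2}{|Y|}&=\gamma\left[\frac{n-2}{3}\left(\frac1{\tau^3}-\frac1{r^3}\right)-\frac{n-1}{r}\left(\frac1{\tau^2}-\frac1{r^2}\right)+\frac{n}{r^2}\left(\frac1\tau-\frac1r\right)\right]+O(y^{n+3})\\
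&=\gamma\,\frac{(r-\tau)^2}{r^3\tau^2}\left(\frac{(n-2)(r-\tau)}{3\tau}-1\right)+O(y^{n+3}).
\end{align*}
Since $r-\tau\to1$ and $3\tau<n-2$, this is positive for small $\epsilon$.
\end{proof}

We next prepare for \Cref{main}. For $n\leq2$ it is contained in the results of \cite{FM} quoted above, so let $n\geq3$. If $A'\subset A$ is an $\eta$-net, then $V_A(t-\eta)\leq V_{A'}(t)\leq V_A(t)$. As $V_A$ is continuous \cite{FM} and concavity passes to pointwise limits, we may assume that $A$ is finite.

Let $t\geq\max\{t_*,\frac{n-2}{3}\}$, where $t_*\geq10$ will be chosen large. Then
$$n\leq4t\qquad\text{and}\qquad\theta:=\frac{n-2}{3t}\in(0,1].$$
From now on, $C$ and all implied constants are absolute and independent of $t_*$. We allow the origin to be any point of the unit ball containing $A$. Thus $A\subset c+B$ with $|c|\leq1$, and $|a|\leq2$ for all $a\in A$.

Let $S$ be the unit sphere, with gradient $\nabla$, Hessian $\nabla^2$ and Laplacian $\Delta$. Given a positive Lipschitz function $\rho$ on $S$, let $\Sigma:=\{\rho(u)u:u\in S\}$. At $x=\rho(u)u$, let $\nu$ be the outer unit normal, let $\phi$ be the angle between $\nu$ and $u$, and put $p:=\langle x,\nu\rangle$ and $z:=x-p\nu$. Almost everywhere,
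\begin{equation}\label{graph}
\tan\phi=\frac{|\nabla\rho|}{\rho},\qquad p=\rho\cos\phi,\qquad|z|=|\nabla\rho|\cos\phi,\qquad d\mathcal{H}^{n-1}|_\Sigma=\rho^{n-1}\sec\phi\,du.
\end{equation}

The radial function of $a+tB$ is
$$\rho_a(u)=\alpha+\sqrt{t^2-|a|^2+\alpha^2},\qquad\alpha:=\langle a,u\rangle.$$
It satisfies $|\rho_a-t|\leq2$, $|\nabla\rho_a|\leq C$, $\rho_a-\alpha=t\cos\phi_a$ and $\partial_t\rho_a=\sec\phi_a$, where $\phi_a$ is the angle $\phi$ for $\rho_a$. It is an increasing convex function of $\alpha$ with derivative $\rho_a/(\rho_a-\alpha)$, and $\nabla^2\alpha=-\alpha I$. Hence
\begin{equation}\label{kappa}
\nabla^2\rho_a\geq-\kappa_aI,\qquad\text{where}\qquad\kappa_a:=\frac{\alpha\rho_a}{\rho_a-\alpha}=\frac{\rho_a}{t}(\rho_a\sec\phi_a-t)=O(1).
\end{equation}

The radial function of $A+tB$ is $\rho=\max_{a\in A}\rho_a$. For each $t$, the maximizer is unique for almost every $u$. By dominated convergence, the area $P(t)$ of $\Sigma=\partial(A+tB)$ is continuous in $t$, and $V:=V_A$ satisfies $V'=P$. Write $D^+$ for the upper right Dini derivative. A continuous function $g$ with $D^+g\leq0$ everywhere is non-increasing. Applying this to $PV^{1/n-1}$, we see that it suffices to prove, for each $t$ as above, that
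\begin{equation}\label{goal}
D^+P(t)\leq\frac{n-1}{n}\frac{P^2}{V}.
\end{equation}

The following lemma bounds $D^+P$ using only first derivatives of $\rho$. Put $\lambda:=p-t$. The factor $1-\theta\lambda$ in the lemma is the source of the threshold.

\begin{lem}\label{variation}
Let $\rho$ be the radial function of $A+tB$. For $\psi\in C^2(S)$, put
\begin{align*}
G&:=2\langle\nabla\rho,\nabla\psi\rangle-|\nabla\psi|^2,\\
\mathcal R&:=(|\Delta\psi|+|\nabla^2\psi|)\,|\nabla\rho|\,(|\nabla\rho|+|\nabla\psi|)+\frac nt|\nabla\rho|^2|\nabla\psi|^2,
\end{align*}
where $|\nabla^2\psi|$ is the Hilbert-Schmidt norm. Then
$$D^+P(t)\leq\int_\Sigma\left(\frac{n-1}{p}-\frac{(1-\theta\lambda)|z|^2}{p^3}+\frac{C|z|^4}{t^5}\right)-\int_S\rho^{n-4}\left(\theta(\rho\sec\phi-t)G-\frac Ct\mathcal R\right).$$
\end{lem}

\begin{proof}
We first bound $\int_\Sigma H$ for an arbitrary smooth $\rho$ with $|\rho-t|\leq3$, $|\nabla\rho|\leq C$ and $\nabla^2\rho\geq-\kappa I$, where $\kappa$ is a continuous function with $|\kappa|\leq C$. Pulled back to $S$, the metric of $\Sigma$ is $\rho^2I+\nabla\rho\otimes\nabla\rho$, and its second fundamental form is
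\begin{equation}\label{second}
\II=\cos\phi\left(\rho I+\frac2\rho\nabla\rho\otimes\nabla\rho-\nabla^2\rho\right).
\end{equation}
In particular, all principal curvatures are at most $C/t$.

On $\Sigma$ we have $\nabla^\Sigma p=\II\,z$ and $\nabla^\Sigma z=I-p\,\II$. Hence
\begin{align*}
\dv_\Sigma\frac zp&=\frac{n-1}{p}-H-\frac{\II(z,z)}{p^2},\\
\dv_\Sigma\frac{|z|^2z}{3p^3}&=\frac{(n+1)|z|^2}{3p^3}-\frac{H|z|^2+2\,\II(z,z)}{3p^2}-\frac{|z|^2\,\II(z,z)}{p^4}.
\end{align*}
Subtracting and integrating gives
\begin{equation}\label{identity}
\int_\Sigma H=\int_\Sigma\left(\frac{n-1}{p}-\frac{(n+1)|z|^2}{3p^3}+\frac{H|z|^2-\II(z,z)}{3p^2}+\frac{|z|^2\,\II(z,z)}{p^4}\right).
\end{equation}
The last term of the integrand is at most $C|z|^4/t^5$.

The numerator of the third term is $|z|^2$ times the trace of $\II$ on the tangent directions orthogonal to $z$. These correspond to the directions in $S$ orthogonal to $\nabla\rho$. Write $\xi:=\nabla\rho$, $\zeta:=\nabla\psi$ and $L:=(\Delta\rho)I-\nabla^2\rho$. By \eqref{graph} and \eqref{second},
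$$\int_\Sigma\frac{H|z|^2-\II(z,z)}{p^2}=\int_S\rho^{n-5}\left((n-2)\rho|\xi|^2-L(\xi,\xi)\right).$$
The form $N:=\nabla^2\rho+\kappa I$ is positive semidefinite, and hence so is $(\operatorname{tr}N)I-N=L+(n-2)\kappa I$. Evaluating the latter at $\xi-\zeta$ gives
$$-L(\xi,\xi)\leq(n-2)\kappa(|\xi|^2-G)-2L(\xi,\zeta)+L(\zeta,\zeta).$$
With $\omega:=\rho^{n-5}$, the product rule gives
\begin{align*}
\dv\left(\omega(\langle\xi,\zeta\rangle\xi-|\xi|^2\zeta)\right)&=\omega\left(L(\xi,\zeta)+\nabla^2\psi(\xi,\xi)-|\xi|^2\Delta\psi\right),\\
\dv\left(\omega(|\zeta|^2\xi-\langle\xi,\zeta\rangle\zeta)\right)&=\omega\Big(L(\zeta,\zeta)+\nabla^2\psi(\xi,\zeta)-\langle\xi,\zeta\rangle\Delta\psi+\tfrac{n-5}{\rho}\big(|\xi|^2|\zeta|^2-\langle\xi,\zeta\rangle^2\big)\Big).
\end{align*}
So $\int_S\omega L(\xi,\zeta)$ and $\int_S\omega L(\zeta,\zeta)$ are both $O(\int_S\omega\mathcal R)$. Substituting into \eqref{identity}, we obtain
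\begin{equation}\label{smooth}
\begin{split}
\int_\Sigma H\leq{}&\int_\Sigma\left(\frac{n-1}{p}-\frac{(n+1)|z|^2}{3p^3}+\frac{C|z|^4}{t^5}\right)\\
&+\frac{n-2}{3}\int_S\rho^{n-5}\left((\rho+\kappa)|\nabla\rho|^2-\kappa G\right)+\frac Ct\int_S\rho^{n-4}\mathcal R.
\end{split}
\end{equation}

Now return to $\rho=\max_a\rho_a$, and keep $\psi$ fixed while $t$ varies. For large $\beta$, define
$$\rho^\beta:=\frac1\beta\log\sum_{a\in A}e^{\beta\rho_a},\qquad\pi_a:=e^{\beta(\rho_a-\rho^\beta)},\qquad\kappa^\beta:=\sum_{a\in A}\pi_a\kappa_a.$$
The weights $\pi_a$ sum to $1$, and the first derivatives of $\rho^\beta$ are the $\pi$-averages of those of the $\rho_a$. Moreover,
$$\nabla^2\rho^\beta\geq\sum_a\pi_a\nabla^2\rho_a\geq-\kappa^\beta I.$$
Thus \eqref{smooth} applies to $(\rho^\beta,\kappa^\beta)$. Denote its right-hand side by $\mathcal F_\beta(t)$.

Since $\rho_a\leq\rho^\beta$, Jensen's inequality gives
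$$\partial_t\rho^\beta=\sum_a\pi_a\sqrt{1+|\nabla\rho_a|^2/\rho_a^2}\geq\sqrt{1+|\nabla\rho^\beta|^2/(\rho^\beta)^2}.$$
This says that the radial graph $\Sigma_\beta$ of $\rho^\beta$ moves with normal speed $\sigma_\beta\geq1$. As $H\leq Cn/t\leq C$, its area $P_\beta$ satisfies
$$P_\beta'(t)=\int_{\Sigma_\beta}H\sigma_\beta\leq\mathcal F_\beta(t)+C\int_{\Sigma_\beta}(\sigma_\beta-1).$$

Let $\beta\to\infty$. Wherever the maximizer $a$ is unique, $\pi_a\to1$. Hence $\rho^\beta\to\rho$, $\nabla\rho^\beta\to\nabla\rho$, $\sigma_\beta\to1$ and $\kappa^\beta\to\kappa:=\frac\rho t(\rho\sec\phi-t)$, boundedly and almost everywhere. For $t'>t$ we deduce that
$$P(t')-P(t)\leq\int_t^{t'}\mathcal F(s)\,ds,$$
where $\mathcal F$ is the right-hand side of \eqref{smooth} for this $\rho$ and $\kappa$. By dominated convergence $\mathcal F$ is continuous, so $D^+P(t)\leq\mathcal F(t)$. Finally, by \eqref{graph},
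$$\frac{n-2}{3}\int_S\rho^{n-5}(\rho+\kappa)|\nabla\rho|^2=\theta\int_\Sigma\frac{|z|^2}{p^2},$$
and $\frac{n+1}{3}-\theta p=1-\theta\lambda$. Thus $\mathcal F(t)$ is the bound in the statement.
\end{proof}

\begin{proof}[Proof of \Cref{main}]
We fix $t$ and prove \eqref{goal}. Write $\E$ for the average over $S$, and $\|\cdot\|_q$ for the corresponding norms.

\begin{step}
Choosing the origin and the function $\psi$.
\end{step}
For $o\in c+B$, let $\rho^{(o)}$ be the radial function of $A+tB$ about $o$, and consider the continuous vector field $o\mapsto\E[\rho^{(o)}(u)u]$. Suppose $m:=o-c$ is a unit vector. Then $\langle a-o,m\rangle\leq0$ for all $a\in A$. Since $\rho_a$ is increasing in $\alpha$, reflecting a direction $u$ with $\langle u,m\rangle\geq0$ in $m^\perp$ does not decrease $\rho^{(o)}(u)$. So the field has nonpositive outward component on the boundary of $c+B$, and by Brouwer's theorem it has a zero. We take this zero as the origin.

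Put $\rho_0:=\E\rho$ and $f:=\rho-\rho_0$, so that $|f|\leq4$. By the choice of origin, the spherical harmonic expansion of $f$ is $f=\sum_{j\geq2}f_j$, where $-\Delta f_j=\Lambda_jf_j$ and $\Lambda_j=j(j+n-2)\geq2n$. Define
$$X:=\E f^2,\qquad D:=\E|\nabla f|^2,\qquad Q:=\E|\nabla f|^4.$$
Let $\psi$ be the mean-zero solution of $-\Delta\psi=2nf$. It is $C^2$ because $f$ is Lipschitz. Then
\begin{equation}\label{gain}
\E G=\sum_{j\geq2}\left(4n-\frac{4n^2}{\Lambda_j}\right)\E f_j^2\in[2nX,4nX],\qquad D-\E G=\E|\nabla f-\nabla\psi|^2\geq0.
\end{equation}

The sphere has Ricci curvature $n-2$. This yields the Bochner inequality $\|\nabla^2\psi\|_2\leq\|\Delta\psi\|_2$ and the heat semigroup bound $|\nabla e^{s\Delta}f|\leq e^{-(n-2)s}e^{s\Delta}|\nabla f|$, see \cite{BGL}. As $\psi=2n\int_0^\infty e^{s\Delta}f\,ds$, we get
\begin{equation}\label{psi}
\|\nabla^2\psi\|_2\leq\|\Delta\psi\|_2=2n\sqrt X,\qquad\|\nabla\psi\|_4\leq\frac{2n}{n-2}\|\nabla f\|_4\leq6Q^{1/4}.
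\end{equation}
The Poincar\'e inequality on $S$, applied to $f$ and to $f^2$, gives $X\leq\frac{\sqrt Q}{n-1}$ and $\E f^4\leq X^2+\frac{4}{n-1}\sqrt{Q\,\E f^4}$. Hence $\E f^4\leq CQ/n^2$, and by Cauchy-Schwarz,
\begin{equation}\label{cubic}
\E|f|^3\leq\frac Cn\sqrt{XQ}.
\end{equation}

\begin{step}
Expanding the bound of \Cref{variation}.
\end{step}
Let $\bar p$ and $\bar\lambda=\bar p-t$ be the averages of $p$ and $\lambda$ over $\Sigma$ with respect to area. By the divergence theorem, $\bar p=nV/P$ and $\int_\Sigma\nu=0$. Almost every $x\in\Sigma$ equals $a+t\nu$ for some $a\in A$, and then
\begin{equation}\label{center}
a=\lambda\nu+z.
\end{equation}
So $|\lambda|\leq2$. Also, $\bar\lambda$ is the average of $\langle a-c,\nu\rangle$, so $|\bar\lambda|\leq1$. Define $\delta:=1-\theta\bar\lambda$. Since $0<\theta\leq1$, considering the two signs of $\bar\lambda$ shows that
\begin{equation}\label{delta}
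0\leq\delta\leq2\qquad\text{and}\qquad0\leq1-\bar\lambda\leq2\delta.
\end{equation}

We have $\sec\phi=1+O(|\nabla f|^2/t^2)$. Since $n\leq4t$, we also have $(\rho/\rho_0)^k=1+O(\frac nt|f|)$ for $|k|\leq n$. The normalized area density $w:=(\rho/\rho_0)^{n-1}\sec\phi$ therefore satisfies
$$C^{-1}\leq w\leq1+C\left(\frac nt|f|+\frac1t\right)\leq C.$$
Define
$$e:=|f|+|\lambda-\bar\lambda|+\frac{|\nabla f|^2}{t},\qquad b:=\sqrt X+\frac{\sqrt Q}{t},\qquad\mathcal E:=\frac nt\left(b\sqrt Q+X\right).$$
From $p-\rho_0=f+O(|\nabla f|^2/t)$ and $\lambda-\bar\lambda=p-\bar p$, we get $\|e\|_2\leq Cb$.

Now combine \Cref{variation} with the identity
$$\int_\Sigma\frac{n-1}{p}=\frac{n-1}{n}\frac{P^2}{V}+(n-1)\int_\Sigma\frac{(p-\bar p)^2}{p\bar p^2}.$$
Using \eqref{graph}, we find
$$\frac{\rho_0^{4-n}}{\mathcal H^{n-1}(S)}\left(\frac{n-1}{n}\frac{P^2}{V}-D^+P\right)\geq I_1+I_2-I_3-I_4,$$
where
\begin{align*}
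I_1&:=\E\left[(\rho/\rho_0)^{n-4}\sec^2\phi\,(1-\theta\lambda)\,|\nabla f|^2\right],&I_2&:=\E\left[\theta(\rho/\rho_0)^{n-4}(\rho\sec\phi-t)\,G\right],\\
I_3&:=(n-1)\rho_0^3\,\E\left[w\,\frac{(p-\bar p)^2}{p\bar p^2}\right],&I_4&:=C\left(\frac{Q}{t^2}+\frac{\E\mathcal R}{t}\right).
\end{align*}

Note that $\theta\leq n/t$ and $\rho\sec\phi-t=\lambda+O(|\nabla f|^2/t)$. So the coefficient of $|\nabla f|^2$ in $I_1$ is $\delta+O(\frac nte)$, and the coefficient of $G$ in $I_2$ is $1-\delta+O(\frac nte)$. By \eqref{psi} we have $\|G\|_2\leq C\sqrt Q$ and $\E\mathcal R\leq Cnb\sqrt Q$. Cauchy-Schwarz now gives
$$I_1=\delta D+O(\mathcal E),\qquad I_2=(1-\delta)\,\E G+O(\mathcal E),\qquad I_4=O(\mathcal E).$$
For $I_3$, we use that $p$, $\bar p$ and $\rho_0$ are all $t+O(1)$, and that $\bar p$ minimizes $s\mapsto\E[w(p-s)^2]$. Together with \eqref{cubic}, this gives
\begin{align*}
I_3&\leq(n-1)\left(1+\frac Ct\right)\E\left[w(p-\rho_0)^2\right]\\
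&\leq(n-1)X+C\left(\frac ntX+\frac{n^2}{t}\E|f|^3+\frac ntb\sqrt Q\right)\leq(n-1)X+C\mathcal E.
\end{align*}
Since $\E G\geq2nX$ by \eqref{gain}, we conclude that
\begin{equation}\label{mainterm}
\frac{\rho_0^{4-n}}{\mathcal H^{n-1}(S)}\left(\frac{n-1}{n}\frac{P^2}{V}-D^+P\right)\geq\delta(D-\E G)+nX-C\mathcal E.
\end{equation}

\begin{step}
Absorbing the error.
\end{step}
The number $\delta$ may be arbitrarily small, but in that case the inclusion $A\subset c+B$ forces $\nabla f$ to be small. With $a$ as in \eqref{center}, put
$$\eta:=1-\langle a-c,\nu\rangle=(1-\bar\lambda)-(\lambda-\bar\lambda)+\langle c,\nu\rangle\geq0.$$
Since $|a-c|\leq1$, the tangential part of $a-c$ has squared length at most $1-(1-\eta)^2\leq2\eta$. Hence $|z|^2\leq4\eta+2|c|^2$. By \eqref{graph} and \eqref{delta},
\begin{equation}\label{pointwise}
|\nabla f|^2\leq C(\delta+e+|c|).
\end{equation}

To bound $|c|$, note that $\eta\geq0$ implies $\langle-c,\nu\rangle_+\leq2\delta+e$. The integral of $\langle-c,\nu\rangle_+$ over $\Sigma$ is at least $|c|$ times the $(n-1)$-volume of the projection of $A+tB$ along $c$. As $A+tB$ contains a ball of radius $t$, this is at least
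$$|c|\,t^{n-1}\mathcal H^{n-1}(S)\,\E\langle u,e_1\rangle_+\geq\frac{|c|\,t^{n-1}\mathcal H^{n-1}(S)}{C\sqrt n}.$$
The area element of $\Sigma$ is at most $Ct^{n-1}du$, so $|c|\leq C\sqrt n(\delta+b)$.

Multiplying \eqref{pointwise} by $|\nabla f|^2$ and averaging, we obtain
$$Q\leq C\sqrt n\left(\delta D+b\sqrt Q\right)=C\sqrt n\left(\delta D+\sqrt{XQ}+\frac Qt\right).$$
Since $\sqrt n/t\leq2/\sqrt t$, for large $t_*$ the last term can be absorbed into the left-hand side. The AM-GM inequality then gives $Q\leq C(\sqrt n\,\delta D+nX)$. Using $n\leq4t$ once more,
$$\frac{nQ}{t^2}\leq Ct^{-1/2}(\delta D+nX),$$
and therefore
$$\mathcal E=\sqrt{nX}\sqrt{\frac{nQ}{t^2}}+\frac{nQ}{t^2}+\frac{nX}{t}\leq Ct^{-1/4}(\delta D+nX).$$
By \eqref{gain} and \eqref{delta}, we have $\delta D+nX\leq\delta(D-\E G)+9nX$. So the right-hand side of \eqref{mainterm} is at least
$$\left(1-Ct^{-1/4}\right)\left(\delta(D-\E G)+nX\right),$$
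which is nonnegative once $t_*$ is a sufficiently large absolute constant. This establishes \eqref{goal}, and \Cref{main} follows.
\end{proof}

\begin{thebibliography}{Gor13}

\bibitem[BGL14]{BGL}
D.~Bakry, I.~Gentil, and M.~Ledoux.
\emph{Analysis and Geometry of Markov Diffusion Operators}.
Springer, 2014.

\bibitem[CC84]{CC}
M.~H.~M. Costa and T.~M. Cover.
On the similarity of the entropy power inequality and the Brunn-Minkowski inequality.
\emph{IEEE Trans. Inform. Theory}, 30(6):837--839, 1984.

\bibitem[Cos85]{Costa}
M.~H.~M. Costa.
A new entropy power inequality.
\emph{IEEE Trans. Inform. Theory}, 31(6):751--760, 1985.

\bibitem[FM14]{FM}
M.~Fradelizi and A.~Marsiglietti.
On the analogue of the concavity of entropy power in the Brunn-Minkowski theory.
\emph{Adv. in Appl. Math.}, 57:1--20, 2014.

\bibitem[Fug89]{Fuglede}
B.~Fuglede.
Stability in the isoperimetric problem for convex or nearly spherical domains in $\mathbb{R}^n$.
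\emph{Trans. Amer. Math. Soc.}, 314:619--638, 1989.

\bibitem[Gla22]{Glaudo}
F.~Glaudo.
Minkowski inequality for nearly spherical domains.
\emph{Adv. Math.}, 408, 2022.

\bibitem[Gor13]{Gorb}
I.~Gorbovickis.
Strict Kneser-Poulsen conjecture for large radii.
\emph{Geom. Dedicata}, 162:95--107, 2013.

\bibitem[KK13]{KK}
J.~Kampf and M.~Kiderlen.
Large parallel volumes of finite and compact sets in $d$-dimensional Euclidean space.
\emph{Doc. Math.}, 18:275--295, 2013.

\bibitem[vH26]{vH}
P.~van Hintum.
The sharp threshold for Hausdorff convexification under Minkowski addition.
arXiv:2606.10815, 2026.

\end{thebibliography}

\end{document}
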